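\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\cG}{\mathcal G}
\newcommand{\fS}{\mathfrak S}
\newcommand{\Mb}{\overline M}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\hyp}{\mathrm{hyp}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Supp}{Supp}

\title[Pointed hyperelliptic spin curves]
{The birational type of the moduli spaces of pointed hyperelliptic spin curves}
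\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The moduli space of $n$-pointed hyperelliptic curves of genus $g\ge2$ with an
ineffective theta characteristic is known to be rational for $n=1$
(Takagi--Zucconi) and $n=2$ (Zucconi). We prove that it is rational if and only if
$0\le n\le 2g+3$. It has Kodaira dimension $2g+1$ for $n=2g+4$, and it is of general
type for $n\ge 2g+5$. We also determine, for all $g\ge 2$ and all $n$, the Kodaira
dimension of the moduli space of $n$-pointed hyperelliptic curves whose Weierstrass
points are ordered up to an arbitrary subgroup of $\fS_{2g+2}$.
\end{abstract}

\maketitle

\section{Introduction}

We work over $\C$. Throughout, $g\ge2$ and $N=2g+2$. Kodaira dimension and rational
connectedness refer to a smooth projective model, and $\sim$ denotes birational
equivalence. Let $\cS^{r,\hyp}_{g,n}$ be the coarse moduli space of tuples
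$(C,\theta,p_1,\dots,p_n)$, where $C$ is a smooth hyperelliptic curve of genus $g$,
$\theta$ is a theta characteristic with $h^0(\theta)=r$, and the $p_i$ are distinct
points of $C$.

\subsection{Ineffective theta characteristics}
Takagi and Zucconi \cite{TZ} proved that $\cS^{0,\hyp}_{g,1}$ is rational, and
deduced that $\cS^{0,\hyp}_{g,0}$ is unirational. Zucconi \cite{Z} proved that
$\cS^{0,\hyp}_{g,2}$ is rational, and raised the question of rationality for
$0\le n\le 2g+8$. To my knowledge these are the best previous results valid for all
$g$. We settle the question for every $n$.

\begin{mainthm}\label{A}
For every $g\ge2$, the moduli space $\cS^{0,\hyp}_{g,n}$
\begin{enumerate}
\item is rational for $0\le n\le 2g+3$;
\item has Kodaira dimension $2g+1$ for $n=2g+4$;
\item is of general type for $n\ge 2g+5$.
\end{enumerate}
\end{mainthm}

In particular the unpointed space is rational. The range in (1) is optimal, even if
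``rational'' is weakened to ``uniruled''.

\subsection{The general statements}
Let $\widehat H_{g,n}$ be the moduli space of $n$-pointed hyperelliptic curves of
genus $g$ with an ordering of their $N$ Weierstrass points. For a subgroup
$G\subseteq\fS_N$ put
\[
H^G_{g,n}=\widehat H_{g,n}/G .
\]
This is an irreducible variety of dimension $2g-1+n$. For $0\le a\le b$ with $a+b=N$,
we write $H^{a,b}_{g,n}$ when $G$ is the stabilizer of an unordered partition into
parts of sizes $a$ and $b$.

Theta characteristics with $h^0=r$ correspond bijectively to unordered partitions of
the Weierstrass points into parts of sizes $g+1\mp2r$. Nonzero two-torsion points of
the Jacobian correspond to unordered partitions into two nonempty parts of even size.
See \cite[\S5.2]{CAG} for both facts. Hence
\[
\cS^{r,\hyp}_{g,n}\sim H^{g+1-2r,\,g+1+2r}_{g,n},
\]
and the $H^{a,b}_{g,n}$ with $a>0$ even are the components of the moduli space of
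pointed hyperelliptic Prym curves.

\begin{mainthm}\label{B}
For all $a,b$ as above, $H^{a,b}_{g,n}$ is rational for $0\le n\le 2g+3$.
\end{mainthm}

The transpositions contained in $G$ generate a normal subgroup
$G_0=\fS(B_1)\times\dots\times\fS(B_\ell)$, where $B_1,\dots,B_\ell$ is a partition of
$\{1,\dots,N\}$ into nonempty sets, singletons being allowed. We call the $B_j$ the
\emph{blocks} of $G$.

\begin{mainthm}\label{C}
Let $G\subseteq\fS_{2g+2}$ be any subgroup. Let $b$ be the largest size of a block of
$G$, and let $\nu$ be the number of blocks of size $b$. Then $H^G_{g,n}$
\begin{enumerate}
\item is rationally connected for $n\le 2b+1$;
\item has Kodaira dimension $2g-1+n-\nu b$ for $n=2b+2$;
\item is of general type for $n\ge 2b+3$.
\end{enumerate}
\end{mainthm}

Theorem~\ref{A} follows from Theorem~\ref{B} and from Theorem~\ref{C} with $b=g+1$ and
$\nu=2$. For $1\le r\le (g+1)/2$ we find that $\cS^{r,\hyp}_{g,n}$ is rationally
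connected for $n\le 2g+4r+3$, has Kodaira dimension $3g+2r+2$ for $n=2g+4r+4$, and is
of general type for larger $n$. In genus two every curve is hyperelliptic, and we
obtain the following.

\begin{center}
\begin{tabular}{l|c|c|c}
$n$-pointed curves of genus $2$ & rationally connected & intermediate & general type\\
\hline
even spin & $n\le7$ (rational) & $n=8$: $\kappa=5$ & $n\ge9$\\
Prym & $n\le9$ & $n=10$: $\kappa=9$ & $n\ge11$\\
odd spin & $n\le11$ & $n=12$: $\kappa=10$ & $n\ge13$
\end{tabular}
\end{center}

\noindent
This complements the results of Farkas and Verra \cite{FV} on pointed spin curves of
genus $1$ and of genus at least $4$.

\subsection{Previously known cases of Theorems \ref{B} and \ref{C}}
Besides \cite{TZ,Z}, the following was known. For $a=0$, rationality holds in a larger
range \cite{Ca,CL}. For $n=0$ and $a<b$, Theorem~\ref{B} follows from the rationality
of the moduli of binary forms \cite{Ka,BK} and from \cite{D}. Verra's survey \cite{V}
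records the rationality of all components of the hyperelliptic Prym locus with one
possible exception; Theorem~\ref{B} shows that there is no exception. No novelty is
claimed for $(g,n)=(2,0)$.

For the two extreme groups $G=\fS_N$ and $G=1$, the Kodaira dimensions in
Theorem~\ref{C} were computed by Barros and Mullane \cite{BM}, after work of Benzo
\cite{Be}, Agostini--Barros \cite{AB} and Schwarz \cite{Sc}. Our proof is independent
of theirs, although like theirs it uses $\Mb_{0,N+n}$ and its projection to
$\Mb_{0,n}$. We write down one explicit pluricanonical form and check its regularity
one valuation at a time.

We do not decide whether $H^{a,b}_{g,n}$ is rational when $a<b$ and $2g+3<n\le 2b+1$.

\section{Rationality: proof of Theorem \ref{B}}

Let $V_d$ be the space of binary forms of degree $d$. When an affine coordinate $x$ is
chosen, we identify it with the space of polynomials of degree at most $d$. Projective
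spaces parametrize lines, and quotients in this section are rational quotients. For
$n\ge3$ we always identify $M_{0,n}$ with the affine variety of tuples
$(x_1,\dots,x_n)$ of distinct points of $\PP^1$ with $(x_1,x_2,x_3)=(0,1,-1)$. We use
two standard facts.

\smallskip\noindent
(R1) \emph{The quotient of an affine space by a group of diagonal matrices is
rational.} Indeed, the field of invariants is generated by the lattice of invariant
Laurent monomials.

\smallskip\noindent
(R2) (No-name lemma \cite{BK}.) \emph{If a reductive group $\Lambda$ acts generically
freely on an irreducible variety $X$, and $E$ is a $\Lambda$-linearized vector bundle of
rank $e$ on $X$, then $\PP(E)/\Lambda\sim (X/\Lambda)\times\PP^{e-1}$.}

\subsection{The range $3\le n\le 2g+3$}
Let $\widetilde H=H^{\fS_a\times\fS_b}_{g,n}$. It equals $H^{a,b}_{g,n}$ if $a<b$. If
$a=b$, then $H^{a,b}_{g,n}$ is its quotient by the involution $\tau$ that exchanges the
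two parts. A general point of $\widetilde H$ is represented by the smooth model of
\begin{equation}\label{curve}
z^2f(x)=h(x),\qquad f\in V_a,\quad h\in V_b,
\end{equation}
with marked points $p_i=(x_i,z_i)$. The two parts are the roots of $f$ and the roots of
$h$. The normalization of $x_1,x_2,x_3$ fixes the coordinate $x$. The remaining
ambiguity is $(f,h,z)\mapsto(tf,tc^2h,cz)$ with $t,c\in\C^*$; this includes the
hyperelliptic involution. We remove $c$ by requiring $z_1=1$.

Let $P$ be the open subset of $\mathbb A^{n-3}\times\Gm^{n-1}$, with coordinates
$x_4,\dots,x_n,z_2,\dots,z_n$, on which $x_1,\dots,x_n$ are distinct. Let
$W\subset P\times\PP(V_a\oplus V_b)$ be the locus where $fh$ has $N$ distinct finite
roots, none equal to an $x_i$, and
\begin{equation}\label{linear}
h(x_i)=z_i^2f(x_i),\qquad i=1,\dots,n.
\end{equation}
By the previous paragraph, the moduli map $W\to\widetilde H$ is injective and dominant.

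The equations \eqref{linear} are linear in $(f,h)$. We claim that they are independent
over the image in $P$ of any point $(x,z,[f:h])\in W$. For an unknown pair
$(\tilde f,\tilde h)$, the $i$-th equation is equivalent to
$(f\tilde h-h\tilde f)(x_i)=0$. Since $f$ and $h$ are coprime, the map
\[
V_a\oplus V_b\to V_N,\qquad(\tilde f,\tilde h)\mapsto f\tilde h-h\tilde f,
\]
has one-dimensional kernel, so it is surjective. As $n\le N+1$, the points $x_i$ impose
independent conditions on $V_N$. This proves the claim.

Over the nonempty open subset of $P$ where the equations are independent, their
solutions form a vector bundle $E$ of rank $N+2-n\ge1$, and $W$ is a nonempty open
subset of $\PP(E)$. Hence $\widetilde H\sim\PP(E)$ is rational.

If $a=b$, then $\tau$ acts by $(x_i,z_i,f,h)\mapsto(x_i,z_i^{-1},h,f)$. This linearizes
$E$, and the action on $P$ is generically free. By (R2),
$H^{a,a}_{g,n}\sim (P/\tau)\times\PP^{N+1-n}$. The action on $P$ is diagonal in the
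coordinates $x_i$ and $(z_i-1)/(z_i+1)$, so $P/\tau$ is rational by (R1).

\subsection{The cases $n=1,2$}
Put $p_1$ over $x=\infty$, and take $f$ and $h$ in \eqref{curve} monic of degrees $a$
and $b$.

If $n=1$, translate $x$ so that the roots of $fh$ sum to zero. This is a linear
condition on the non-leading coefficients of $f$ and $h$. The two points over $\infty$
give isomorphic pointed curves. It remains to divide by the rescalings of $x$ and, if
$a=b$, by the exchange of $f$ and $h$. These act linearly and are simultaneously
diagonalizable, so (R1) applies.

If $n=2$, put $p_2$ over $x=0$, and choose the sign of $z$ so that $z/x^{(b-a)/2}$ has
value $1$ at $p_1$. The data are $(f,h,z_2)$ with $h(0)=z_2^2f(0)$. Free coordinates
are $z_2$ and the non-leading coefficients of $f$ and $h$ other than $h(0)$. Rescaling
$x$ acts diagonally on them. If $a=b$, use instead the following birational
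coordinates: $(z_2-1)/(z_2+1)$, the non-leading coefficients of $f+h$, and the
coefficients of $x,\dots,x^{a-1}$ in $f-h$. Both $\tau$ and the rescalings act
diagonally on these. Again (R1) applies.

\subsection{The case $n=0$, $a=b$}\label{unpointed}
Put $d=g+1$, so that $H^{d,d}_{g,0}\sim\Sym^2(\PP V_d)/\PGL_2$.

Assume first that $d\ge4$. Let $\Gr$ be the Grassmannian of two-dimensional subspaces
of $V_d$, with tautological bundle $\mathcal U$. Two distinct points of $\PP V_d$ span
a line and form a divisor of degree two on it. This gives an equivariant birational
equivalence
\[
\Sym^2(\PP V_d)\sim\PP(\Sym^2\mathcal U).
\]
The rank three bundle $\Sym^2\mathcal U$ is $\PGL_2$-linearized, because
$-1\in\mathrm{SL}_2$ acts trivially on it.

The Wronskian defines an equivariant morphism $\Gr\to\PP V_{2d-2}$. It is given by
linear forms in the Pl\"ucker coordinates, so it is finite. Both sides have dimension
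$2d-2$, so it is surjective. A general set of at least five points of $\PP^1$ has
trivial stabilizer. Hence $\PGL_2$ acts generically freely on $\Gr$. Applying (R2) to
$\Sym^2\mathcal U$ and then to the trivial bundle with fibre $V_2$, we get
\[
H^{d,d}_{g,0}\sim(\Gr/\PGL_2)\times\PP^2\sim(\Gr\times\PP V_2)/\PGL_2\sim\Gr/O .
\]
Here $O\subset\PGL_2$ is the stabilizer of the point $[XY]$, whose orbit in $\PP V_2$
is dense. It is generated by the torus $Y\mapsto tY$ and the involution
$X\leftrightarrow Y$.

The subspaces
\[
\Big\langle X^d+\sum_{i=1}^{d-1}\alpha_iX^{d-i}Y^i,\ \
Y^d+\sum_{i=1}^{d-1}\beta_iY^{d-i}X^i\Big\rangle
\]
form an $O$-stable open cell of $\Gr$. The torus acts by
$(\alpha_i,\beta_i)\mapsto(t^i\alpha_i,t^{-i}\beta_i)$, and the involution exchanges
$\alpha_i$ and $\beta_i$. The field of torus invariants is freely generated by
\begin{equation}\label{invariants}
\alpha_1\beta_1,\qquad \alpha_i/\alpha_1^i+\beta_i/\beta_1^i,\qquad
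\alpha_i/\alpha_1^i-\beta_i/\beta_1^i\qquad(2\le i\le d-1).
\end{equation}
The involution acts diagonally on these, so $\Gr/O$ is rational by (R1). (For even $d$
the quotient $\Gr/\PGL_2$ is itself known to be rational; see \cite{Ma}. We do not
need this.)

Now let $d=3$. The variety $M_{0,6}$ is birational to the Segre cubic
$\{\sum t_i=\sum t_i^3=0\}\subset\PP^5$, equivariantly for $\fS_6$ up to an outer
automorphism \cite[\S9.4]{CAG}. Our group $\fS_3\wr\fS_2$ is the normalizer of a Sylow
$3$-subgroup of $\fS_6$, so every automorphism preserves its conjugacy class. We may
therefore let it act on the $t_i$ in the standard way. Let $\pi_k$ and $\pi_k'$ be the
$k$-th power sums of $t_1,t_2,t_3$ and of $t_4,t_5,t_6$. The quotient by
$\fS_3\times\fS_3$ of the affine cone over the cubic is the linear space
$\{\pi_1+\pi_1'=\pi_3+\pi_3'=0\}\subset\mathbb A^6$. The remaining group
$\Gm\times\fS_2$ acts diagonally on its coordinates
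$\pi_1,\ \pi_2+\pi_2',\ \pi_2-\pi_2',\ \pi_3$. So (R1) applies.

\subsection{The case $n=0$, $a<b$}
Here $H^{a,b}_{g,0}\sim(\PP V_a\times\PP V_b)/\PGL_2$. Since $a\equiv b\pmod 2$, the
bundle $V_a\otimes\cO(-1)$ on $\PP V_b$ is $\PGL_2$-linearized. If $b\ge5$, then (R2)
gives $H^{a,b}_{g,0}\sim(\PP V_b/\PGL_2)\times\PP^a$, and $\PP V_b/\PGL_2$ is rational
by \cite{Ka,BK}. The only other case is $(a,b)=(2,4)$, where the space is
$\PP V_4/O$. Normalizing the coefficient of $X^2Y^2$ to $1$ leaves coordinates
$\alpha_1,\alpha_2,\beta_1,\beta_2$ on which $O$ acts as in \S\ref{unpointed}, and
\eqref{invariants} applies. This completes the proof of Theorem~\ref{B}.\qed

\section{A model built from intersections of quadrics}\label{model}

From now on $G\subseteq\fS_N$ is arbitrary. Put $\lambda_j=|B_j|$, and number the
blocks so that $\lambda_1=b$. The group $\overline G=G/G_0$ permutes the blocks
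faithfully. In this section $n\ge2b+1$, and $T=M_{0,n}$.

The functions $x_i$ may take the value $\infty$ on $T$. To evaluate binary forms at
these points, choose morphisms $\hat x_i\colon T\to\mathbb A^2\setminus\{0\}$ lifting
them, say $\hat x_1=(0,1)$ and $\hat x_i=(1,1/x_i)$ for $i\ge2$. For
$1\le\lambda\le b$ define
\[
X_\lambda=\big\{(x,[y_1:\dots:y_n])\in T\times\PP^{n-1}\ :\
\text{there is }f\in V_\lambda\text{ with }y_i^2=f(\hat x_i)\text{ for all }i\big\}.
\]
The form $f$ is determined by $x$ and $(y_i)$. The fibres $X_{\lambda,x}$ are classical
intersections of diagonal quadrics; see for instance \cite{Te}.

\begin{lem}\label{quadrics}
The morphism $X_\lambda\to T$ is smooth and projective. Its fibres are connected of
dimension $\lambda$, with canonical bundle $\cO(n-2\lambda-2)$. The map
$X_\lambda\to T\times\PP V_\lambda$ is a Galois cover with group
$\Gamma=\{\pm1\}^n/\{\pm1\}$. It has ramification index two over the divisors
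$f(\hat x_i)=0$ and is \'etale over their complement.
\end{lem}

\begin{proof}
The fibre is cut out by the quadrics $\sum c_iy_i^2$, where $c$ runs through the
$(n-\lambda-1)$-dimensional space of linear relations among the functionals
$f\mapsto f(\hat x_i)$. A nonzero relation has at least $\lambda+2$ nonzero entries,
while at most $\lambda$ of the $y_i$ vanish at any point of the fibre. Hence
$(c_iy_i)_i\neq0$, and the Jacobian matrix has maximal rank. The fibres are thus smooth
complete intersections of positive dimension. They are therefore connected, and
adjunction gives the canonical bundle. The last two assertions follow from the
equations $y_i^2=f(\hat x_i)$.
\end{proof}

Put
\[
\cX=X_{\lambda_1}\times_T\dots\times_TX_{\lambda_\ell},\qquad
Z=\cX/\Gamma^\ell=T\times\prod_j\PP V_{\lambda_j}.
\]
The variety $\cX$ is smooth and irreducible. We write $y_{ij}$ and $f_j$ for the data
of its $j$-th factor. Let $\Gamma_0$ be the kernel of the multiplication map
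$\Gamma^\ell\to\Gamma$. The group $\overline G$ permutes the factors, so
$\cG=\Gamma_0\rtimes\overline G$ acts on $\cX$ over $T$.

\begin{lem}\label{birational}
We have $\cX/\Gamma_0\sim H^{G_0}_{g,n}$ over $Z$, and $\cX/\cG\sim H^G_{g,n}$ over
$Z/\overline G$.
\end{lem}

\begin{proof}
To a general point of $\cX$ associate the curve $y^2=\prod_jf_j$ in $\PP(1,1,g+1)$,
with marked points $(\hat x_i,\prod_jy_{ij})$ and with the roots of $f_j$ as $j$-th
block. Rescaling $(y_{ij})_i$ by $t$ rescales $f_j$ by $t^2$ and does not change the
isomorphism class. We obtain a rational map $\cX/\Gamma_0\dashrightarrow H^{G_0}_{g,n}$
over $Z$.

The fibre of $H^{G_0}_{g,n}$ over a general point of $Z$ consists of the choices of
lifts of the $x_i$ to the curve, modulo the hyperelliptic involution. So the general
fibres on both sides are $\Gamma$-torsors. The map is $\Gamma$-equivariant, hence
birational. It is also $\overline G$-equivariant.
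\end{proof}

\begin{proof}[Proof of Theorem \ref{C}(1)]
Take $n=2b+1$. The group $\Gamma_0$ projects isomorphically onto the last $\ell-1$
factors of $\Gamma^\ell$. Therefore the general fibre of
\[
\cX/\Gamma_0\to T\times\prod_{j\ge2}\PP V_{\lambda_j}
\]
is isomorphic to some $X_{b,x}$. This is a smooth Fano variety by
Lemma~\ref{quadrics}, hence rationally connected \cite{KMM}. The base is rational, so
$H^{G_0}_{g,2b+1}$ is rationally connected by \cite{GHS}. It dominates $H^G_{g,n}$ for
every $n\le2b+1$.
\end{proof}

\begin{lem}\label{upper}
If $n=2b+2$, then $\kappa(H^G_{g,n})\le 2g-1+n-\nu b$.
\end{lem}

\begin{proof}
Forget the $\nu$ factors of $\cX$ with $\lambda_j=b$. This is a fibration over a base
of dimension $2g-1+n-\nu b$, and its fibres $(X_{b,x})^\nu$ have trivial canonical
bundle. By Iitaka's easy addition inequality, $\kappa(\cX)$ is at most the dimension of
the base. Finally $\kappa(\cX/\cG)\le\kappa(\cX)$.
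\end{proof}

Suppose that an automorphism of finite order fixes a point of a smooth variety, with
eigenvalues $\exp(2\pi\sqrt{-1}\,r_k)$ on the tangent space, where $0\le r_k<1$. Its
\emph{age} at that point is $\sum r_k$. The Reid--Tai criterion \cite[(4.11)]{Re}
implies the following. If every nontrivial element of a finite group has age at least
$1$ at each of its fixed points, then the quotient has canonical singularities and the
quotient map is \'etale in codimension one.

\begin{lem}\label{canonical}
The variety $\cX/\cG$ has canonical singularities, and $\cX\to\cX/\cG$ is \'etale in
codimension one.
\end{lem}

\begin{proof}
Let $\gamma=(\gamma_1,\dots,\gamma_\ell;\pi)\neq1$ fix a point over $x\in T$. It
suffices to bound the age on the tangent space of the fibre $\prod_jX_{\lambda_j,x}$.

Suppose $\pi=1$. Since $\prod\gamma_j=1$, at least two of the $\gamma_j$ are
nontrivial. Each of these is a nontrivial involution of the connected smooth variety
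$X_{\lambda_j,x}$, so it has an eigenvalue $-1$ at the fixed point. The age is at least
$1$.

Suppose $\pi\ne1$, and consider a cycle of $\pi$ of length $e$ on blocks of size
$\lambda$. Then $\gamma$ permutes $e$ summands of the tangent space cyclically. Its
eigenvalues on their sum are all the $e$-th roots of the $\lambda$ eigenvalues of
$\gamma^e$ on one summand. So the cycle contributes at least $\lambda(e-1)/2$ to the
age. The age is therefore at least $1$, unless $\pi$ exchanges two singleton blocks
$\{k\},\{l\}$ and fixes all the other blocks. In that case a lift of $\pi$ to $G$
differs from the transposition $(k\,l)$ by an element of $G_0$. Then $(k\,l)\in G$,
contrary to the definition of the blocks.
\end{proof}

\section{Pluricanonical forms and valuations}

Let $K/\C$ be a function field of transcendence degree $D$. A \emph{divisorial
valuation} of $K$ is one of the form $v=q\ord_E$, where $q\in\Q_{>0}$ and $E$ is a
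prime divisor on a smooth model. For a nonzero rational $M$-canonical form $\omega$ put
\[
A_v(\omega)=q\Big(1+\frac{\ord_E\omega}{M}\Big).
\]
Thus $\omega$ is regular along $E$ if and only if $A_{\ord_E}(\omega)\ge1$, and it
vanishes along $E$ if and only if $A_{\ord_E}(\omega)>1$. We use the following standard
properties.

\begin{itemize}
\item[(V1)] In a finite field extension, divisorial valuations extend and restrict to
divisorial valuations, and $A_v(\omega)$ is unchanged. This is the ramification
formula.
\item[(V2)] $A_v(u\omega)=v(u)/M+A_v(\omega)$ for $u\in K^*$.
\item[(V3)] Call $\omega$ \emph{logarithmic} if it is a $\C$-linear combination of
products of $M$ forms $\dlog u_1\wedge\dots\wedge\dlog u_D$ with $u_i\in K^*$. Each
such wedge has at most a simple pole along any divisor. So $A_v(\omega)\ge0$ for
logarithmic $\omega$.
\item[(V4)] Let $\sum\Delta_i$ be a simple normal crossing divisor on a smooth
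projective model, and suppose $\dv\omega=M\sum(A_i-1)\Delta_i$. Then
$A_v(\omega)\ge\sum A_i\,v(\Delta_i)$.
\end{itemize}

In (V4), $v(\Delta_i)$ is the value of $v$ on a local equation $t_i$ of $\Delta_i$ at
the centre of $v$. The inequality follows from (V2) and (V3), because near the centre
$\omega$ is the product of a unit, of $\prod t_i^{MA_i}$, and of a logarithmic form.

Recall the following from \cite{Ke}. The variety $\Mb_{0,\rho}$ is smooth and
projective. Its boundary is a simple normal crossing divisor with components
$\delta_I=\delta_{I^c}$, indexed by the sets $I$ of labels with $2\le|I|\le\rho-2$.
Under a forgetful morphism, $\delta_J$ pulls back to the reduced sum of those
$\delta_I$ for which $I$ meets the set of remaining labels in $J$.

The forms in the next lemma are the familiar Koba--Nielsen integrands.

\begin{lem}\label{KN}
Let $s_{kl}=s_{lk}\in\Q$, for $1\le k\ne l\le\rho$, satisfy $\sum_{l\neq k}s_{kl}=-2$
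for every $k$. Let $M>0$ be an even integer such that all the $Ms_{kl}$ are even
integers. There is a nowhere vanishing $M$-canonical form $\omega_s$ on $M_{0,\rho}$
with the following description. If any three of the points $z_1,\dots,z_\rho$ are fixed
at distinct finite values, then up to a nonzero constant
\[
\omega_s=\prod_{k<l}(z_k-z_l)^{Ms_{kl}}\Big(\bigwedge_{z_k\text{ not fixed}}dz_k\Big)^M .
\]
On $\Mb_{0,\rho}$ we have $\dv\omega_s=M\sum(A(I)-1)\delta_I$, the sum being over the
boundary divisors, where
\[
A(I)=|I|-1+\sum_{\{k,l\}\subset I}s_{kl}.
\]
In particular $A(I)=A(I^c)$.
\end{lem}

\begin{proof}
By the hypothesis on the $s_{kl}$, the form
$\prod(z_k-z_l)^{Ms_{kl}}(dz_1\wedge\dots\wedge dz_\rho)^M$ is $\PGL_2$-invariant.
Hence it is regular and nowhere zero on the space of $\rho$ distinct points of $\PP^1$.
Contracting it with the $M$-th power of a generator of $\bigwedge^3\mathfrak{sl}_2$
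gives a form that descends to $\omega_s$.

To find the order along $\delta_I$, fix one point of $I$ at $0$, and fix two points
outside $I$. Write $z_k=tu_k$ for the other $k\in I$, with one $u_k$ equal to $1$. Then
$t$, the remaining $u_k$, and the non-fixed points outside $I$ are local coordinates at
a general point of $\delta_I=\{t=0\}$. The wedge of the $dz_k$ contributes
$t^{|I|-2}$, and each pair $\{k,l\}\subset I$ contributes one factor $t$ to
$z_k-z_l$. The formula follows.
\end{proof}

\section{The critical case: proof of Theorem \ref{C}(2)}

In this section $n=2b+2$. We label the points of $M_{0,n+N}$ by $x_1,\dots,x_n$ (the
images of the marked points) and $w_1,\dots,w_N$ (the branch points).

\subsection{The form}
Define exponents as follows:
\begin{align*}
s(w_k,w_l)&=1\ \text{ if $k,l$ lie in the same block, and }0\text{ otherwise},\\
s(x_i,w_k)&=-\frac{\lambda_j+1}{n}\quad\text{for }k\in B_j,\\
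s(x_i,x_{i'})&=c:=\frac{\sum_j\lambda_j(\lambda_j+1)-2n}{n(n-1)}.
\end{align*}
Each row sum is $-2$. Let $\omega$ be the $M$-canonical form given by Lemma~\ref{KN}.
Since $N\ge6$, we have
\[
\sum_j\lambda_j(\lambda_j+1)\ge b(b+1)+2(N-b)\ge b^2-b+12>4b+4=2n .
\]
Hence $c>0$.

\begin{lem}\label{boundary}
Let $\delta_I$ be a boundary divisor of $\Mb_{0,n+N}$, and let $m$ be the number of
labels $x_i$ in $I$. Then $A(I)\ge0$. If $2\le m\le n-2$, then $A(I)>1$.
\end{lem}

\begin{proof}
Replacing $I$ by its complement, we may assume $m\le n/2$. Let $\alpha_j$ be the number
of labels $w_k$ in $I$ with $k\in B_j$. Then
\begin{equation}\label{AI}
A(I)=m-1+\binom m2c+\sum_j\alpha_j\Big(\frac{\alpha_j+1}{2}-\frac{m(\lambda_j+1)}{n}\Big).
\end{equation}
Note that $(\lambda_j+1)/n\le1/2$. For $m=0$ we get $A(I)\ge|I|-1>0$. For $m=1$ we get
$A(I)\ge\frac12\sum\alpha_j^2\ge0$. For $m=2$ we get
$A(I)\ge1+c+\sum\binom{\alpha_j}2>1$.

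Now let $3\le m\le n/2$. Substituting the value of $c$ in \eqref{AI} gives
\[
A(I)=\frac{m(n-m)}{n-1}-1+\sum_j\phi_j,
\]
where
\[
\phi_j=\binom{\alpha_j+1}2-\alpha_j\frac{m(\lambda_j+1)}n
+\binom{\lambda_j+1}2\frac{m(m-1)}{n(n-1)} .
\]
Choose uniformly at random a set of $\lambda_j+1$ of the $n$ labels $x_i$, and let
$\xi$ be the number of chosen labels that lie in $I$. Then
\[
\mathbb E\,\xi=\frac{m(\lambda_j+1)}n,\qquad
\mathbb E\binom\xi2=\binom{\lambda_j+1}2\frac{m(m-1)}{n(n-1)} .
\]
Therefore $\phi_j=\frac12\mathbb E\big[(\xi-\alpha_j)(\xi-\alpha_j-1)\big]$. This is
nonnegative because $\xi-\alpha_j$ is an integer. If $n\ge8$, it follows that
\[
A(I)\ge\frac{3(n-3)}{n-1}-1>1 .
\]

The only remaining case is $n=6$, $m=3$, $b=2$. Here
$\phi_j=\frac12(\alpha_j-1)^2+\frac1{10}$ if $\lambda_j=2$, and
$\phi_j=\binom{\alpha_j}2+\frac15$ if $\lambda_j=1$. There are at least three blocks,
so $A(I)\ge\frac45+\frac3{10}>1$.
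\end{proof}

\begin{lem}\label{interior}
The form $\omega$ is $G$-invariant, so it defines rational $M$-canonical forms on $Z$,
on $\cX$, and on $\cX/\cG\sim H^G_{g,n}$. On $\cX$,
\[
\dv\omega=M\sum_{i,j}\frac{b-\lambda_j}{b+1}\,\{y_{ij}=0\}.
\]
\end{lem}

\begin{proof}
The exponents are $G$-invariant, and $M$ and all the $Ms_{kl}$ are even. So $\omega$ is
invariant. Note that $Z\sim M_{0,n+N}/G_0$.

Work first over the open subset of $T$ where all the $x_i$ are finite. Write
$f_j(x)=\prod_{k\in B_j}(x-w_k)$, and let $\Omega_j$ be the wedge of the differentials
of its non-leading coefficients. Then $\Omega_j$ is, up to sign, the Vandermonde
determinant of the $w_k$, $k\in B_j$, times $\bigwedge_{k\in B_j}dw_k$. Hence, up to a
constant,
\[
\omega=\prod_{i<i'}(x_i-x_{i'})^{Mc}\ \prod_{i,j}f_j(x_i)^{-M(\lambda_j+1)/n}\
\big(dx_4\wedge\dots\wedge dx_n\wedge\Omega_1\wedge\dots\wedge\Omega_\ell\big)^M .
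\]
The form $\Omega_j^M$ has a pole of order $M(\lambda_j+1)$ along the hyperplane at
infinity of $\PP V_{\lambda_j}$, which the second product cancels exactly. So on $Z$
\[
\dv\omega=-M\sum_{i,j}\frac{\lambda_j+1}{n}\,\{f_j(\hat x_i)=0\}.
\]
This holds over all of $T$: near any point of $T$ we can make all the $x_i$ finite by a
constant M\"obius transformation, and Lemma~\ref{KN} gives the same formula. By
Lemma~\ref{quadrics}, the order of the pull-back along $\{y_{ij}=0\}$ is
$M(1-2(\lambda_j+1)/n)=M(b-\lambda_j)/(b+1)$.
\end{proof}

\subsection{Regularity on a smooth model}
Let
\[
U\subset T\times\prod_{\lambda_j<b}\PP V_{\lambda_j}
\]
be the open set where none of the $f_j(\hat x_i)$ with $\lambda_j<b$ vanishes.
Normalizing $f_j(\hat x_1)=1$ shows that $U$ is affine. Its dimension is
$n-3+N-\nu b=2g-1+n-\nu b$. The ring $\cO(U)^{\overline G}$ is a subring of
$K=\C(H^G_{g,n})$ of transcendence degree $\dim U$.

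\begin{prop}\label{regular}
Let $Y$ be a smooth projective model of $K$. Then $\omega$ is regular on $Y$. Every
$u\in\cO(U)^{\overline G}$ is regular on the complement of the zero divisor of
$\omega$.
\end{prop}

\begin{proof}
Let $E\subset Y$ be a prime divisor and $v=\ord_E$. The restriction of $v$ to
$\C(T)\subset K$, which may be trivial, has a centre on $\Mb_{0,n}$.

\emph{Case 1: the centre lies in a boundary divisor $\delta_J$.} A local equation of
$\delta_J$ belongs to $K$, and $v$ takes integer values on $K^*$. So
$v(\delta_J)\ge1$. Extend $v$ to $\C(\widehat H_{g,n})$ and then restrict it to
$\C(M_{0,n+N})$, without rescaling. Both field extensions involved are finite, so
$A_v(\omega)$ is unchanged by (V1). By (V4) and Lemmas \ref{KN} and \ref{boundary},
\[
A_v(\omega)\ \ge\ \sum_{\delta_I}A(I)\,v(\delta_I)\ >\
\sum_{I\cap\{x_1,\dots,x_n\}=J}v(\delta_I)\ =\ v(\delta_J)\ \ge\ 1 .
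\]
Thus $\omega$ vanishes along $E$.

\emph{Case 2: the centre meets $T$.} The variety $X'=\cX/\cG$ is proper over $T$, so
$v$ has a centre on $X'$. Let $\Delta$ be the divisor of $\omega$ on $X'$. It is
$\Q$-Cartier. By Lemma~\ref{canonical} it pulls back to the divisor in
Lemma~\ref{interior}. So $\Delta$ is effective, and $X'\setminus\Supp\Delta$ maps to
$U/\overline G$. Since $X'$ has canonical singularities,
\[
\ord_E\omega\ge v(\Delta)\ge0 .
\]
If $\ord_E\omega=0$, then the centre of $v$ is not contained in $\Supp\Delta$. In that
case $v(u)\ge0$ for all $u\in\cO(U)^{\overline G}$.
\end{proof}

Choose algebraically independent $u_1,\dots,u_{\dim U}\in\cO(U)^{\overline G}$. By
Proposition~\ref{regular}, the forms $\omega^e$ and $u_i\omega^e$ are all regular on
$Y$ for $e$ large. Hence $\kappa(Y)\ge\dim U=2g-1+n-\nu b$. Together with
Lemma~\ref{upper}, this proves Theorem~\ref{C}(2).\qed

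\section{General type: proof of Theorem \ref{C}(3)}

Part (3) follows by induction from part (2) and the next proposition. Its proof is an
explicit form, in our setting, of the positivity of the relative dualizing sheaf due to
Arakelov and Viehweg.

\begin{prop}
Let $n\ge3$. If $\kappa(H^G_{g,n})\ge0$, then $H^G_{g,n+1}$ is of general type.
\end{prop}

\begin{proof}
Let $K\subset L$ be the function fields of $H^G_{g,n}$ and $H^G_{g,n+1}$, and let
$\widehat K\subset\widehat L$ be those of $\widehat H_{g,n}$ and $\widehat H_{g,n+1}$.
Put $F(x)=\prod_k(x-w_k)\in K[x]$. Writing $p_{n+1}=(x,y)$, we have $L=K(x,y)$ and
$\widehat L=\widehat K(x,y)$, where $y^2=F(x)/F(x_1)$ and $y$ is normalized by
$y(p_1)=1$. So $L$ is the function field of the generic curve $C$ over $K$.

For $k\ne l$ consider the differential
\[
\vartheta_{kl}=\dlog\frac{x-w_k}{x-w_l}=\frac{(w_k-w_l)\,dx}{(x-w_k)(x-w_l)}
\]
on $C_{\widehat K}$. It has simple poles at the Weierstrass points over $w_k$ and
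$w_l$, simple zeros at the other Weierstrass points, and no other poles. So if
$k,l,k',l'$ are distinct, then $\vartheta_{kl}\vartheta_{k'l'}$ is a regular quadratic
differential. Let $R$ be the graded $\C$-algebra generated by these quadratic
differentials. The homogeneous elements of $R^G$ are regular pluridifferentials on $C$
defined over $K$.

Let $Y'\to Y$ be a morphism between smooth projective models of $L$ and $K$.

\smallskip\noindent
\emph{Claim. Let $\eta\neq0$ be a regular $M$-canonical form on $Y$, and let
$0\ne\sigma\in R^G$ be an $M$-differential. Then the $M$-canonical form
$\eta\wedge\sigma$ is regular on $Y'$.}

Let $E\subset Y'$ be a prime divisor and $v=\ord_E$. If $E$ dominates $Y$, it
corresponds to a closed point of $C$, and $\sigma$ is regular there. Otherwise choose
local coordinates $t_1,\dots,t_D$ on $Y$ at a general point of the image of $E$, with
$t_1$ vanishing on that image. Write
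\[
\eta=u\,(t_1\cdots t_D)^M(\dlog t_1\wedge\dots\wedge\dlog t_D)^M
\]
with $u$ regular at that point. By the definition of $R$, the form $\eta\wedge\sigma$
is $u(t_1\cdots t_D)^M$ times a logarithmic form on $\widehat L$. By (V1)--(V3),
$A_v(\eta\wedge\sigma)\ge v(t_1)\ge1$. This proves the claim.

\smallskip
Let $L_0\subset L$ be the field of ratios of regular pluricanonical forms of equal
weight on $Y'$. Its transcendence degree is $\kappa(Y')$. By hypothesis some $\eta\ne0$
exists. The claim, applied to powers of $\eta$, shows that $L_0$ contains
$\sigma/\sigma'$ for all nonzero homogeneous $\sigma,\sigma'\in R^G$ of equal weight.
(Multiply both by a power of $\sigma'$ to make the weight divisible by that of $\eta$.)

Let $q,q'$ be two of the generators of $R$. Then $q/q'$ is a root of the polynomial
$\prod_{\gamma\in G}(\gamma(q')\,t-\gamma(q))$ in $t$. Its coefficients lie in $R^G$
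and have equal weights. Hence $q/q'$ is algebraic over $L_0$. Given distinct $k,l,l'$,
we can choose two further indices $i,j$, since $N\ge6$. So the cross-ratio
\[
\frac{\vartheta_{kl}\vartheta_{ij}}{\vartheta_{kl'}\vartheta_{ij}}
=\frac{(w_k-w_l)(x-w_{l'})}{(w_k-w_{l'})(x-w_l)}
\]
of the four points $x=x_{n+1},w_k,w_l,w_{l'}$ is algebraic over $L_0$.

The group $\fS_{n+1}$ acts on $\widehat L$ and $L$ by permuting the marked points. It
preserves $L_0$, because regular pluricanonical forms are birational invariants.
Therefore the cross-ratio of any $x_i$ with any three branch points is algebraic over
$L_0$. These cross-ratios generate $\C(M_{0,n+1+N})$, which has the same transcendence
degree as $L$. Hence $\kappa(Y')=\dim Y'$.
\end{proof}

This completes the proof of Theorem~\ref{C}, and with it that of Theorem~\ref{A}.

\end{document}
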